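\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Optimal conductors for Alternating group covers]{Optimal conductors in the Wild Inertia Conjecture for Alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Galois cover, inertia conjecture, conductor, rigid patching}

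\begin{abstract}
Consider the \'etale $A_d$-covers of the affine line in odd characteristic $p$, with $d\ge p+3$ and a given inertia group of order $p$ at infinity. It is shown that every conductor $h\ge 7$ prime to $p$ occurs as soon as the Riemann--Hurwitz inequality is strict. For a $p$-cycle and $d>2p$ all the conductors are determined. For a product of Alternating groups and any $p$-subgroup $P$, the least possible last upper jump is shown to equal the number of conjugates of $P$ needed to generate the group, up to a factor depending only on $P$. Over any algebraically closed field other than $\overline{\F}_p$, this also decides which infinite products of Alternating groups occur with a given finite $p$-group as inertia.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field of odd characteristic $p$. Abhyankar \cite{Ab57} predicted that the groups of the connected \'etale Galois covers of $\A^1_k$ are exactly the finite groups generated by their $p$-subgroups. This is now a theorem of Serre \cite{Se90} and Raynaud \cite{Ra}. Abhyankar's inertia conjecture \cite[Section 16]{Ab01} goes on to describe the inertia groups over $\infty$; see the survey \cite{HOPS}. A pair $(G,P)$ is called \emph{realizable} if some connected \'etale $G$-cover of $\A^1_k$ has $P$ as an inertia group over $\infty$. The wild part of the conjecture says that, for a $p$-subgroup $P$, this happens whenever the conjugates of $P$ generate $G$.

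The case of a Sylow subgroup is contained in \cite{Ra} (see also \cite{Ha93}). Das and Kumar \cite{DK} proved the wild part for certain products of Alternating groups, and Das \cite{Da1,Da2} extended it to all finite products of simple Alternating groups.

These results do not say how much ramification is needed. Let $\tau\in G$ have order $p$. We call $h$ a \emph{conductor of} $(G,\tau)$ if some cover realizing $(G,\langle\tau\rangle)$ has ramification jump $h$ over $\infty$. A conductor is prime to $p$, and by Pries \cite[Theorem 2.2.2]{Pr} every larger integer prime to $p$ is again a conductor. So the problem is to find the least one. Small jumps for $A_d$ with $d<2p$ were studied in \cite{BP,Bo,MP}. For multiples $d\ge 3p$ of $p$, Das and Kumar \cite[Section 6]{DK} found the least upper jump among the $A_d$-covers whose wild inertia is generated by a $p$-cycle, but the inertia group of their cover has a large tame part. The covers with inertia group of order $p$ in \cite[Section 4]{DK} have conductors that grow quadratically in $d$.

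If $\tau\in A_d$ is a product of $r$ disjoint $p$-cycles and $h$ is a conductor of $(A_d,\tau)$, then the associated cover of degree $d$ has genus
\begin{equation}\label{eq_genus}
g=\tfrac12\, r(p-1)(h+1)-d+1 .
\end{equation}
Hence $g\ge0$. Our first result is that this is almost the only constraint.

\begin{theorem}\label{thm_A}
Let $d\ge p+3$, let $\tau\in A_d$ be a product of $r\ge1$ disjoint $p$-cycles, and let $h\ge7$ be prime to $p$. Define $g$ by \eqref{eq_genus}.
\begin{enumerate}
\item If $g<0$, then $h$ is not a conductor of $(A_d,\tau)$.
\item If $g>0$, then $h$ is a conductor of $(A_d,\tau)$.
\item If $g=0$ and $h\equiv\pm1 \pmod p$, then $h$ is a conductor. If $g=0$ and $r=1$, this congruence is also necessary.
\end{enumerate}
When $\tau$ has more than $3r$ fixed points, the same holds for all $h\ge3$ prime to $p$.
\end{theorem}

For a $p$-cycle and $d>2p$ this gives the complete list of conductors (Corollary \ref{cor_cycle}). For an arbitrary $p$-subgroup of $A_d$ it shows that every ramification filtration occurs once its last jump exceeds an explicit bound (Corollary \ref{cor_filtration}). For products we obtain the following.

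\begin{theorem}\label{thm_B}
Let $G=A_{d_1}\times\cdots\times A_{d_n}$ with all $d_i\ge p+3$. Let $\tau=(\tau_i)$, where $\tau_i$ is a product of $r_i\ge1$ disjoint $p$-cycles. Put
\[
\eta=\max_i\frac{2d_i-2}{r_i(p-1)}-1,
\]
and let $\nu$ be the largest number of mutually isomorphic pairs among the $(A_{d_i},\tau_i)$. Every conductor of $(G,\tau)$ is at least $\eta$. Conversely, an integer $h$ prime to $p$ is a conductor in each of the following cases.
\begin{enumerate}
\item $\nu=1$, $h\ge7$ and $h>\eta$.
\item $h\ge\max(8,\eta+2)+\lceil\log_4\nu\rceil$.
\end{enumerate}
\end{theorem}

Logarithmic growth in $\nu$ is unavoidable, by Lemma \ref{lem_necessary}. For general inertia groups we determine the order of magnitude.

\begin{theorem}\label{thm_C}
For every finite $p$-group $P\ne1$ there is a constant $C$ with the following property. Let $G$ be a finite product of Alternating groups of degree at least $5$ which contains $P$ and is generated by its conjugates. Let $n$ be the least number of conjugates of $P$ that generate $G$. Then $(G,P)$ is realized by a cover with last upper jump at most $Cn$, and by no cover with last upper jump less than $n/C$.
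\end{theorem}

Since $C$ does not depend on $G$, the construction also applies to infinite products. A profinite pair $(G,P)$ is called realizable if there is a continuous surjection $\pi_1(\A^1_k)\to G$ which maps an inertia group at $\infty$ onto $P$.

\begin{theorem}\label{thm_D}
Assume that $k\ne\overline{\F}_p$. Let $G$ be any product, possibly infinite, of Alternating groups of degree at least $5$, and let $P$ be a finite $p$-subgroup. Then $(G,P)$ is realizable if and only if finitely many conjugates of $P$ generate $G$ topologically.
\end{theorem}

Theorem \ref{thm_A} stops short of a full classification. We do not decide the case $g=0$, $r\ge2$, $h\not\equiv\pm1\pmod p$, nor the small values of $h$ that the statement excludes. Some lower bound on $h$ is needed. Indeed, for $p=3$ and $h=2$ an element without fixed points has $g=1$, but the curve $y^3-y=x^2$ is elliptic, so only solvable groups have conductor $2$.

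The main construction starts from a rational function $x=y^p+t\varphi(y)$ over a valued field, with $t$ small. Near each pole of $\varphi$ it looks like one of Abhyankar's covers $x=y^p+y^{-n}$ from \cite{Ab92}. We take $r$ copies of this curve, cut out small discs around the poles of $\varphi$, and glue the holes to tame covers of the line. Using copies of one curve makes the $r$ wild local extensions isomorphic, so the inertia group has order $p$. The gluing can be arranged to give genus $0$ or $1$ and monodromy group $A_d$. Patching along circles is the technique of Raynaud \cite{Ra}, and the deformation of local extensions follows Harbater \cite{Ha93} and \cite[Section 3]{DK}.

Section \ref{sec_prelim} collects facts on permutation groups and ramification, and Section \ref{sec_patching} contains the patching lemmas. Theorem \ref{thm_A} is proved in Section \ref{sec_alt}, Theorem \ref{thm_B} in Section \ref{sec_prod}, and Theorems \ref{thm_C} and \ref{thm_D} in Section \ref{sec_general}.

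\section{Preliminaries}\label{sec_prelim}
Covers are finite, generically \'etale morphisms of smooth curves, and need not be connected. We write $[r]=\{1,\dots,r\}$.

\subsection{Group theory}
We use two theorems of Jordan \cite[Theorems 3.3A and 3.3E]{DM}. A primitive subgroup of $S_d$ contains $A_d$ if it contains a $3$-cycle, or if it contains a $p$-cycle and $d\ge p+3$. We also use the standard consequence of Goursat's lemma: a subgroup of a finite product of non-abelian simple groups is the whole product if all its projections are surjective and no two of them differ by an isomorphism.

\begin{lemma}\label{lem_perm}
Let $G\le\Sym(\Omega)$ be transitive.
\begin{enumerate}
\item Suppose that $G$ preserves a system of blocks of size at least $2$. Then the support of any cycle of prime length in $G$ lies in one block. In particular, $G$ is primitive if it is generated by $p$-cycles, or if it contains a $p$-cycle and $|\Omega|<2p$.
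\item If the supports of $\alpha,\beta\in G$ meet in exactly one point $\omega$, then $\alpha\beta\alpha^{-1}\beta^{-1}$ is a $3$-cycle on $\{\omega,\alpha\omega,\beta\omega\}$.
\item Let $G$ be generated by subgroups $G_i$, and let $\Delta\subset\Omega$ have at least two points. Assume that for each $i$ the set $\Delta$ lies in a $G_i$-orbit $O_i$, and that either $O_i=\Delta$ or $G_i$ is primitive on $O_i$. If some $3$-cycle in $G$ moves two points of an $O_i$ on which $G_i$ is primitive, then $G\supset\Alt(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element of prime order $q$ that moves a block moves at least $2q$ points.

(2) With $\gamma=(\omega\ \ \alpha\omega)$ we have $\alpha\beta\alpha^{-1}=\gamma\beta\gamma$. So the commutator equals $\gamma\cdot\beta\gamma\beta^{-1}=(\omega\ \ \alpha\omega)(\beta\omega\ \ \alpha\omega)$.

(3) In any system of blocks of size at least $2$, let $B$ be the block containing the support of the $3$-cycle. By primitivity $B$ contains the given $O_i$. Hence it contains $\Delta$, and therefore every $O_j$. A block containing a $G_j$-orbit is $G_j$-stable, so $B=\Omega$. Thus $G$ is primitive, and Jordan's theorem applies.
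\end{proof}

\subsection{Ramification}
Let $\Pi=\pi_1(\A^1_k)$, let $\Gamma$ be the absolute Galois group of $k((x^{-1}))$, and fix a map $\Gamma\to\Pi$ onto an inertia group at $\infty$. The restriction to $\Gamma$ of a homomorphism $\rho\colon\Pi\to G$ is called its \emph{local homomorphism}. As $\A^1$ has no non-trivial connected tame cover, $\rho(\Pi)$ is generated by the conjugates of the wild inertia group. In particular, $\Pi$ acts on any finite set by even permutations.

Let $P$ be a finite $p$-group. Every homomorphism $\lambda\colon\Gamma\to P$ extends uniquely to $\Pi$ (\cite{Ha80}, \cite{Ka}). We denote the corresponding $P$-cover of $\A^1$ by $\mathcal L_\lambda$. The maximal pro-$p$ quotient of $\Gamma$ is free of infinite rank. So surjections $\Gamma\to P$ exist, and a homomorphism from $\Gamma$ to a quotient of $P$ lifts to $P$. For $f\in k[x]$, let $\chi_f\colon\Gamma\to\Z/p$ be the character given by $y^p-y=f$. The characters of conductor $h$ are exactly those that can be written as $\chi_f$ with $\deg f=h$ prime to $p$.

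\begin{lemma}\label{lem_galois}
A separable extension of $k((x^{-1}))$ of degree $p$ with different exponent $(p-1)(h+1)$, where $h$ is an integer, is Galois of conductor $h$.
\end{lemma}

\begin{proof}
The Galois closure has group $\Z/p\rtimes\Z/m$ with a faithful action. Its lower jump $j$ is therefore prime to $m$ (\cite[IV, Proposition 9]{Se}). By transitivity of the different, the given extension has different exponent $(p-1)(1+j/m)$. So $j/m=h$, and $m=1$.
\end{proof}

\section{Rigid patching}\label{sec_patching}

\begin{notation}
Let $F$ be the completion of an algebraic closure of $k((t))$. Discs are closed, and their radii lie in $|F^\times|$. Given disjoint discs $D_i=\{|x-b_i|\le\varrho_i\}$, finite in number, put $\partial_i=\{|x-b_i|=\varrho_i\}$ and
\[
U=\{x\in\PP^1_F : |x-b_i|\ge\varrho_i\text{ for all }i\}.
\]
\end{notation}

The $D_i$ and $U$ form an admissible covering of $\PP^1_F$. By gluing and rigid GAGA (see \cite{FvdP}, \cite{Ra}), a cover of $\PP^1_F$ is the same thing as a collection of covers of $U$ and of the $D_i$, together with isomorphisms over the circles $\partial_i$.

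We will also use this in terms of fibres. Let $\pi_U$ be the fundamental group that classifies the covers of $U$ \'etale outside $\infty$, and choose paths from a base point of $U$ to the $\partial_i$. Then an \'etale cover of $\A^1_F$ amounts to a finite set with actions of $\pi_U$ and of each $\pi_1(D_i)$ that agree on $\pi_1(\partial_i)$. Its monodromy group is generated by the images of these groups.

The following facts are standard.
\begin{itemize}
\item[(P1)] The pullbacks of a finite \'etale cover, or of a torsor, on an affinoid under two sufficiently close morphisms from another affinoid are isomorphic. Also, a torsor $y^p-y=f$ does not change if we add to $f$ a constant or a function of norm less than $1$.
\item[(P2)] Let $\varrho>1$, and base change an \'etale cover of $\A^1_k$ to $F$. Its restriction to $|x|\le\varrho$ has the same monodromy group. Its restriction to $|x|\ge\varrho$ depends only on the local homomorphism. Explicitly, a point over $\infty$ at which $x^{-1}=\psi(w)\in k[[w]]$ contributes a disc with coordinate $w$, mapped by $\psi$.
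\item[(P3)] A connected $G$-cover of $\PP^1_F$ branched only at $\infty$ is defined over a finitely generated $k$-algebra. Its general specialization to $k$ is again such a cover, with the same inertia group and ramification filtration. An isomorphism of two covers over $F((x^{-1}))$ is defined on an \'etale neighbourhood of $\infty$, so it specializes as well.
\end{itemize}

\begin{definition}
Let $\mathcal M$ be a $P$-cover of $\A^1_F$ and let $\lambda\colon\Gamma\to P$ be surjective. A disc $D$ is \emph{of type $\lambda$} for $\mathcal M$ if an affine change of coordinate identifies $\mathcal M|_D$ with the restriction of $\mathcal L_\lambda$ to a disc $|x|\le\varrho$ with $\varrho>1$.
\end{definition}

The next lemma is a form of \cite[Th\'eor\`eme 2.2.3]{Ra} that keeps track of the local extension.

\begin{lemma}\label{lem_insert}
Let $\iota\colon P\to G$ be a homomorphism, and let $D_1,\dots,D_N$ be disjoint discs of types $\lambda_1,\dots,\lambda_N$ for an \'etale $P$-cover $\mathcal M$ of $\A^1_F$. Let $\rho_i\colon\Pi\to G$ have local homomorphism $\iota\lambda_i$, and assume that the groups $\rho_i(\Pi)$ generate $G$. Then there is a connected \'etale $G$-cover of $\A^1_F$ which near $\infty$ is induced from $\mathcal M$ by $\iota$.
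\end{lemma}

\begin{proof}
Over $U$ take the $G$-cover induced from $\mathcal M$. Over $D_i$ take the $G$-cover given by $\rho_i$. By (P2) the latter is induced from a connected $\rho_i(\Pi)$-cover $Y_i$, and over $\partial_i$ it is induced from the connected cover $\mathcal M|_{\partial_i}$, which maps into $Y_i$. Glue along these identifications. The component containing the image of $\mathcal M|_U$ contains every $Y_i$. It is thus stable under every $\rho_i(\Pi)$, and hence under $G$.
\end{proof}

\begin{lemma}\label{lem_open}
Let $\iota\colon P\to G$ be a homomorphism and let $\mathcal L$ be a $P$-torsor over $\A^1\times\A^N$. For $a\in\A^N(k)$, let $\lambda_a$ be the local homomorphism of its fibre $\mathcal L_a$. If $\iota\lambda_a$ extends to a surjection $\Pi\to G$ for one $a$, then it does so for all $a$ in a dense open set.
\end{lemma}

\begin{proof}
Fix $\varrho>1$. Choose $a'\in\A^N(F)$ close to the given point $a$, with coordinates algebraically independent over $k$. By (P1), $\mathcal L_{a'}\cong\mathcal L_a$ on $|x|=\varrho$. Glue the given $G$-cover on $|x|\le\varrho$ to the cover induced from $\mathcal L_{a'}$ on $|x|\ge\varrho$. The result is connected by (P2). It is defined over a variety that dominates $\A^N$, and (P3) finishes the proof.
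\end{proof}

\begin{corollary}\label{cor_generic}
\begin{enumerate}
\item Let $h$ be a conductor of $(G,\tau)$ and let $h'\ge h$ be prime to $p$. For a general polynomial $f$ of degree $h'$, the homomorphism $\tau^{\chi_f}$ extends to a surjection $\Pi\to G$.
\item Let finitely many homomorphisms $\iota_j\colon P\to G_j$ and $\lambda_j\colon\Gamma\to P$ be given, such that each $\iota_j\lambda_j$ extends to a surjection $\Pi\to G_j$. Then all the $\lambda_j$ can be replaced by a single surjection $\lambda\colon\Gamma\to P$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma \ref{lem_open} to the family of all polynomials of degree at most $h'$.

For (2), add to the list the identity map of $P$ together with a surjection $\Gamma\to P$. Place the torsors $\mathcal L_{\lambda_j}$ on disjoint lines $\A^1\times\{a_j\}\subset\A^2$. They extend to a $P$-torsor on $\A^2$. This follows by induction along a central series of $P$, because an affine scheme $\operatorname{Spec}R$ of characteristic $p$ has $H^2(R,\Z/p)=0$ and $H^1(R,\Z/p)=R/\{v^p-v\}$. Now intersect the open sets given by Lemma \ref{lem_open}.
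\end{proof}

\begin{lemma}\label{lem_morse}
Let $f\in k[x]$ have degree $h$, let $\ell\ge1$, and assume that $h$ and $h+\ell$ are prime to $p$. There is an \'etale $\Z/p$-cover of $\A^1_F$ of conductor $h+\ell$ which has $\ell+1$ disjoint discs, one of type $\chi_f$ and the others of type $\chi_{x^2}$.
\end{lemma}

\begin{proof}
Let $a$ be the leading coefficient of $f$. Choose $j\in\{1,2\}$ with $j\le\ell$ and $p\nmid h+j$. For a general $c\in k$, put $f_1=cz^{h+j}+z^{h+\ell}$ and $f_0=az^h+f_1$. Then
\[
z^{1-h-j}f_0'=haz^{-j}+(h+j)c+(h+\ell)z^{\ell-j}.
\]
The derivative of the right side is non-zero and independent of $c$. So $f_0'$ has $\ell$ simple non-zero roots.

Consider $y^p-y=\tilde f$, where $\tilde f=f(x)+t^{-h}f_1(tx)$. On a disc $|x|\le\varrho$ with $\varrho>1$ close to $1$, the second term has norm less than $1$. This disc has type $\chi_f$ by (P1).

In the coordinate $z=tx$ we have $t^h\tilde f\equiv f_0\pmod t$. By Hensel's lemma each of the $\ell$ roots lifts to a critical point $b$, and
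\[
\tilde f=\text{constant}+t^{-h}\bigl(u_2(z-b)^2+u_3(z-b)^3+\cdots\bigr),\qquad |u_2|=1,\quad |u_i|\le1 .
\]
On $|z-b|\le|t|^{2h/5}$ the quadratic term has norm greater than $1$, and the higher terms have norm less than $1$. So this disc has type $\chi_{x^2}$. The $\ell+1$ discs lie in different residue classes for $z$.
\end{proof}

\section{Conductors for Alternating groups}\label{sec_alt}

\begin{notation}\label{not_alt}
In this section $d=rp+s\ge p+3$, and $\tau$ has $r$ cycles of length $p$ and $s$ fixed points. For $h$ prime to $p$ put
\[
\kappa=\tfrac12(h-1)(p-1),\qquad\text{so that}\qquad g=r(\kappa-1)+1-s .
\]
Let $e$ be the odd integer with $1\le e\le p-2$ and $e\equiv\pm h\pmod p$, and put $\mu=(e+1)/2$. Thus $\mu\le(p-1)/2$, and $\mu=1$ exactly when $h\equiv\pm1\pmod p$.
\end{notation}

Conjugating by $S_d$, we see that only the cycle type of $\tau$ matters. We begin with the function on which the main construction rests.

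\begin{lemma}\label{lem_function}
Let $h\ge3$. There is $\varphi\in k(y)$, regular at $\infty$, with poles of order $\mu$ at $y=\pm1$ and exactly $\kappa-\mu-1$ other poles, all simple. The only zero of $d\varphi$ is at $\infty$, and it has order $2\kappa-2$.
\end{lemma}

\begin{proof}
As $2\mu-1=e<p$, there is an odd polynomial $Q$ of degree $e$ whose derivative is a constant multiple of $(y^2-1)^{\mu-1}$. If $Q(1)=0$, then $(y^2-1)^\mu$ divides $Q$, which its degree forbids. So we may assume that $Q(\pm1)=\pm1$.

Put $\delta=\kappa+\mu-1$. Then $2\delta\equiv e-h\pmod p$ and $\delta\ge p-1>e$. Hence $\delta=pN$ or $\delta=pN+e$, with $N\ge1$. Choose $c\in k[y]$ of degree $N$ with $c(\pm1)=\pm1$, and define
\[
\begin{aligned}
E&=Q-c^p, & \varphi&=1/E &&\text{if }\delta=pN,\\
E&=c^pQ-1, & \varphi&=Q/E &&\text{if }\delta=pN+e .
\end{aligned}
\]
In both cases $\deg E=\delta$, $E(\pm1)=0$ and $d\varphi=-Q'\,dy/E^2$. We have $E'=Q'$ in the first case. In the second case $E'=c^pQ'$, and neither $c$ nor $Q$ vanishes at a zero of $E$. Since $\mu<p$, it follows that $E$ vanishes to order $\mu$ at $\pm1$, and that its other $\delta-2\mu=\kappa-\mu-1$ zeros are simple. The divisor of $d\varphi$ is read off from its formula.
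\end{proof}

\begin{proposition}\label{prop_sparse}
Let $h\ge3$ be prime to $p$ and let $s>3r$. Then $h$ is a conductor of $(A_d,\tau)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\mu=1$ and $s\le r(\kappa-1)+1$.
\item[(b)] $\mu\ge2$ and $r\mu\le s\le r(\kappa-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the pieces.} Consider the cover of $\PP^1_F$ given by
\[
x=y^p+t\varphi(y).
\]
It is \'etale over $\A^1$ by Lemma \ref{lem_function}. At $y=\infty$ it has ramification index $p$ and different exponent $2\kappa-2+2p=(p-1)(h+1)$. By Lemma \ref{lem_galois}, applied over $F$, the local extension at this point is Galois of conductor $h$.

Let $a_i$ be the poles of $\varphi$, let $n_i<p$ be their orders, and put $b_i=a_i^p$. Choose $\varrho$ with $|t|^{1/2}<\varrho<1$ and let $D_i=\{|x-b_i|\le\varrho\}$. On the residue disc of $a_i$, with $z=y-a_i$, we have
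\[
x-b_i=z^p+tz^{-n_i}u_i(z),\qquad u_i\in k[[z]]^\times .
\]
Comparing the two terms gives the following description.
\begin{itemize}
\item The connected affinoid $W=\{y\in\PP^1_F: |y-a_i|\ge\varrho^{1/p}\text{ for all }i\}$ is a cover of $U$ of degree $p$.
\item The annulus $T_i=\{(|t|/\varrho)^{1/n_i}\le|z|\le\varrho^{1/p}\}$ is an \'etale cover of $D_i$ of degree $p+n_i$.
\item Over $\partial_i$, the cover $T_i$ consists of its two boundary circles. The outer one is $W|_{\partial_i}$. On the inner one, $x-b_i$ equals $tu_i(0)z^{-n_i}(1+\epsilon)$ with $|\epsilon|<1$. So the inner one is the Kummer cover obtained by adjoining $(x-b_i)^{1/n_i}$.
\end{itemize}
Let $C$ be the fibre of $W$. The fibre of $T_i$ is $C\sqcup N_i$, where $|N_i|=n_i$. Let $L_i$ be its monodromy group. The group $\pi_1(\partial_i)$ is transitive on $C$ and preserves $N_i$. As $n_i<p$, the group $L_i$ contains a $p$-cycle with support $C$. It is primitive by Lemma \ref{lem_perm}(1).

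\emph{Step 2: gluing.} Let $S$ be the fibre of a cover of $U$ of degree $s$ that is unramified also at $\infty$. Suppose that for each $i$ we are given a $\pi_1(\partial_i)$-equivariant injection
\[
\sigma_i\colon N_i\times[r]\longrightarrow S
\]
such that $\pi_1(\partial_i)$ acts trivially outside its image. Put $\Omega=(C\times[r])\sqcup S$ and $C_j=C\times\{j\}$. Using $\sigma_i$, let $\pi_1(D_i)$ act diagonally through $L_i$ on $(C\sqcup N_i)\times[r]\subset\Omega$, and trivially on the rest of $\Omega$. Call the image $G_i$.

These actions agree with that of $\pi_U$ on the circles, so they define an \'etale cover of $\A^1_F$ of degree $d$. Near $\infty$ it consists of $r$ copies of $W$ and $s$ unramified sheets. Its inertia group is therefore generated by a product of $r$ disjoint $p$-cycles, and the conductor is $h$. By (P3), it remains to choose $S$ and the $\sigma_i$ so that the monodromy group $G$ is $\Alt(\Omega)$.

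We call \emph{rows} the sequences $((c,j))_{j\in[r]}$ for $c\in C$, and $(\sigma_i(a,j))_{j\in[r]}$ for $a\in N_i$. We denote the former simply by $c$. A permutation of pairwise disjoint rows is understood to act term by term. For a simple pole, $\sigma_i$ is a single row $R_i$.

\emph{Case} (a). There are $\kappa$ poles, all simple, and $\kappa\ge4$ by the inequalities on $s$. Let $S$ come from a trivial cover. Take $R_1,R_2,R_3$ pairwise disjoint. Put
\[
R_4(j)=R_1(j+1)\quad(j\le r-2),\qquad R_4(r-1)=R_2(r)\quad(\text{if }r\ge2),
\]
and let $R_4(r)$ be a new point. So far $3r+1$ points have been used. For $i\ge5$, let each $R_i(j)$ be either $R_1(j)$ or a new point. The total number of points can be made equal to any $s$ with $3r+1\le s\le r(\kappa-1)+1$.

\emph{Case} (b). Denote the poles $\pm1$ by the indices $\pm$. Let $M$ be the fibre of the cover $w^\mu=(x-1)/(x+1)$ of $U$, and let $\theta$ generate its deck group. This cover is unramified at $\infty$ and splits over $\partial_i$ for $i\ne\pm$. By Step 1 there are $\pi_1(\partial_\pm)$-equivariant bijections $\iota_\pm\colon N_\pm\to M$. Let $S$ consist of $M\times[r]$ and $s-r\mu$ trivial sheets, and put
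\[
\sigma_+(a,j)=(\iota_+a,\,j),\qquad
\sigma_-(a,j)=\begin{cases}(\iota_-a,\,j+1)&\text{if }j<r,\\ (\theta\iota_-a,\,1)&\text{if }j=r.\end{cases}
\]
Fix $m_0\in M$. For each of the $\kappa-\mu-1$ simple poles, let each $R_i(j)$ be either $(m_0,j)$ or a trivial sheet not used before. As $s\le r(\kappa-1)$, we can use up all the trivial sheets. If $\mu=2$, we also arrange that one row $R_1$ consists of trivial sheets only. This is possible because $s>3r$.

\emph{Step 3: the group.} In both cases $C_j$ and $C_{j+1}$ lie in the same $G$-orbit for $j<r$, and every point of $S$ lies in a row. So $G$ is transitive. If $r=1$, then $G$ is generated by $p$-cycles, and Lemma \ref{lem_perm}(1) and Jordan's theorem give $G=\Alt(\Omega)$. Assume now that $r\ge2$.

Let $J$ be the set of indices $\{1,2,3\}$ if $\mu=1$, $\{+,1\}$ if $\mu=2$, and $\{+\}$ if $\mu\ge3$. The $\sigma_i$ with $i\in J$ have disjoint images. So the group $\langle G_i: i\in J\rangle$ permutes the disjoint rows indexed by $C\sqcup\bigsqcup_{i\in J}N_i$. It is primitive on this index set, since a block containing $C$ contains every $C\sqcup N_i$. The index set has at least $p+3$ elements, so by Jordan's theorem $G$ contains all even permutations of these rows. In particular it contains the diagonal $\Alt(C)$. For every $i$, the group $\langle L_i,\Alt(C)\rangle$ is primitive and contains a $3$-cycle. Hence $G$ also contains all even permutations of the rows indexed by $C\sqcup N_i$.

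Let $c_1,c_2,\dots$ be distinct elements of $C$. In case (a), consider the $3$-cycles of rows
\[
\alpha=(c_1\ R_3\ R_2),\qquad\beta=(c_2\ c_3\ R_4).
\]
Their supports meet only in $\omega=R_2(r)$. In case (b) we have $p\ge5$. Fix $a\in N_-$. Let $R'$ be the row $\sigma_-(a,\cdot)$, and let $R$ be the row $((\theta\iota_-a,j))_j$ of $\sigma_+$. Put
\[
\alpha=(c_1\ c_2\ R),\qquad\beta=(c_3\ c_4\ R').
\]
Since $\theta$ has no fixed point on $M$, their supports meet only in $\omega=(\theta\iota_-a,1)$.

In either case, Lemma \ref{lem_perm}(2) gives a $3$-cycle in $G$ that moves $\omega$ and $\beta\omega$. These two points lie in one orbit of $G_4$, respectively $G_-$, and this orbit contains some $C_j$. Every $G_i$ is primitive on its orbit containing $C_j$, and $C_j$ is an orbit of $\pi_U$. Lemma \ref{lem_perm}(3) with $\Delta=C_j$ gives $G=\Alt(\Omega)$.
\end{proof}

When $\tau$ has few fixed points we use two covers of conductor $2$ instead.

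\begin{lemma}\label{lem_two}
Let $\Gamma$ act on $\F_p$ by translations through $\chi_{x^2}$.
\begin{enumerate}
\item The action of $\Gamma$ on $\F_p\sqcup\{*\}$ extends to a transitive action of $\Pi$.
\item The action of $\Gamma$ on $\F_p\times\{1,2\}$ extends to an action of $\Pi$ whose image is generated by the translations and the products of two of the transpositions $((c,1)\ (c,2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $z=2v^p-v-v^{-1}$ has degree $p+1$. Away from its poles it ramifies only at $v=\pm1$, with index $2$, and both points lie over $z=0$. Its pole at $v=0$ is simple. At $v=\infty$ the local extension is Galois of degree $p$ and conductor $1$, by Lemma \ref{lem_galois}. The normalized pullback under $z=x^2$ is connected, because $z$ is not a square in $k(v)$. It is \'etale over $\A^1$ by Abhyankar's lemma, and it has conductor $2$. After an affine change of $x$, its local character is $\chi_{x^2}$.

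(2) The projective curve $Y\colon y^p-y=x^2$ has genus $(p-1)/2$, and its quotient by $\Z/p$ is rational. So a generator of $\Z/p$ acts on $H^1(Y,\F_2)$ with characteristic polynomial $1+T+\dots+T^{p-1}$. This polynomial is separable over $\F_2$. Hence there is a class whose conjugates span the whole space, which has dimension $p-1$. Let $Y'\to Y$ be the corresponding \'etale double cover.

As a $\Gamma$-set, the fibre of $Y'\to\PP^1$ is $\F_p\times\{1,2\}$, lying over the fibre $\F_p$ of $Y$. The elements of the monodromy group that act trivially on $\F_p$ form a translation invariant subspace of $\F_2^{\,p}$ of dimension $p-1$. The only such subspace consists of the vectors of even weight.
\end{proof}

\begin{notation}\label{not_links}
Write $\Omega=C_1\sqcup\dots\sqcup C_r\sqcup S$, where $C_j=\F_p\times\{j\}$, and let $\tau$ act by translation on each $C_j$. To \emph{attach} a point $\omega\in S$ to $C_j$ is to let $\Pi$ act on $C_j\cup\{\omega\}$ as in Lemma \ref{lem_two}(1). The \emph{link} $\Lambda(i,j;a)$ is the action on $C_i\cup C_j$ from Lemma \ref{lem_two}(2) in which $(c,i)$ is paired with $(c+a,j)$. Any disjoint collection of attachments and links defines a homomorphism $\Pi\to\Alt(\Omega)$ with local homomorphism $\tau^{\chi_{x^2}}$, if we let $\Pi$ act on the remaining points through $\langle\tau\rangle$.
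\end{notation}

\begin{proposition}\label{prop_dense}
If $s\le3r$, then every $h\ge7$ prime to $p$ is a conductor of $(A_d,\tau)$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor_generic}(1) we may take $h=7$, or $h=8$ if $p=7$. Lemma \ref{lem_morse} with $f=x^2$ gives a cover of conductor $h$ with six disjoint discs of type $\chi_{x^2}$. By Lemma \ref{lem_insert} and (P3), it suffices to find six homomorphisms as in Notation \ref{not_links} whose images $G_1,\dots,G_6$ generate $\Alt(\Omega)$.

Since $s\le 3r$, we can use the last three to attach every point of $S$ to some $C_j$. If $r=1$, they already generate a transitive group generated by $p$-cycles, and Jordan's theorem applies. If $r\ge2$, choose the first three as follows.
\begin{itemize}
\item For $G_1$ use $\Lambda(1,2;0),\Lambda(3,4;0),\dots$.
\item For $G_2$ use $\Lambda(2,3;0),\Lambda(4,5;0),\dots$ if $r\ge3$, and $\Lambda(1,2;2)$ if $r=2$.
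\item For $G_3$ use $\Lambda(1,2;1)$ alone.
\end{itemize}
The group $H=\langle G_1,G_2,G_3\rangle$ is transitive on $\Omega\setminus S$. We claim that $H=\Alt(\Omega\setminus S)$.

First, $\langle G_1,G_3\rangle$ is primitive on $C_1\cup C_2$. It cannot interchange two blocks of size $p$, because it is generated by elements of odd order. In a link, the stabilizer of a point fixes only that point and its partner. So blocks of size $2$ would have to be the pairs of both $\Lambda(1,2;0)$ and $\Lambda(1,2;1)$, which is impossible.

Next, $G_3$ contains $\beta=((1,1)\ (2,2))\,((2,1)\ (3,2))$. If $r\ge3$, choose $\alpha\in G_2$ that fixes $C_1$ pointwise and moves exactly the points $(1,2)$ and $(2,2)$ of $C_2$. The supports of $\alpha$ and $\beta$ meet only in $(2,2)$. The claim follows from Lemma \ref{lem_perm}(2) and (3), applied to the subgroups $\langle G_1,G_3\rangle$ and $G_2$ with $\Delta=C_1$.

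If $r=2$, then $H$ is primitive on $C_1\cup C_2$. For $p\ge5$, take $\alpha\in G_1$ with support $\{0,1\}\times\{1,2\}$. This meets the support of $\beta$ only in $(1,1)$, so $H$ contains a $3$-cycle. For $p=3$, the groups $G_1,G_2,G_3$ are three distinct copies of $A_4$ containing $\tau$. A proper primitive subgroup of $A_6$ is isomorphic to $A_5$, where an element of order $3$ lies in only two copies of $A_4$. This proves the claim.

Finally, apply Lemma \ref{lem_perm}(3) to $H,G_4,G_5,G_6$ with $\Delta=C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Part (1) is the Riemann--Hurwitz formula \eqref{eq_genus}.

Suppose that $g>0$, or that $g=0$ and $\mu=1$. If $s\le3r$, use Proposition \ref{prop_dense}. If $s>3r$ and $s\ge r\mu$, use Proposition \ref{prop_sparse}. In the remaining case $3r<s<r\mu$, so $p\ge11$ and $s<r(p-2)$. For the conductor $3$, the values of $\kappa$ and $\mu$ are $p-1$ and $2$. Hence $3$ is a conductor by Proposition \ref{prop_sparse}(b), and so is $h$ by Corollary \ref{cor_generic}(1).

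It remains to prove the necessity in (3). Let $g=0$ and $r=1$, so that $s=\kappa$. The cover of degree $d$ is a rational function $x(y)$, and we place its wild point at $y=\infty$. Then $dx=c\,dy/A^2$, where $c\in k^\times$ and $A$ is squarefree of degree $s$. The residue of $dx$ at a root $a$ of $A$ is $-cA''(a)/A'(a)^3$, and it must vanish. So $A$ divides $A''$, which forces $A''=0$. The leading coefficient gives $s(s-1)\equiv0\pmod p$. As $2s\equiv1-h$, this means that $h\equiv\pm1\pmod p$.
\end{proof}

\begin{corollary}\label{cor_cycle}
Let $d>2p$ and let $\tau$ be a $p$-cycle. A positive integer $h$ prime to $p$ is a conductor of $(A_d,\tau)$ if and only if either $(p-1)(h+1)>2d-2$, or $(p-1)(h+1)=2d-2$ and $d\equiv0,1\pmod p$.
\end{corollary}

\begin{proof}
Here $s>3$, and $g<0$ for $h\le2$. When $g=0$ we have $2d\equiv1-h\pmod p$. So the statement is a case of Theorem \ref{thm_A}.
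\end{proof}

\begin{corollary}\label{cor_filtration}
Let $d\ge p+3$, let $P\ne1$ be a $p$-subgroup of $A_d$, and let $\lambda\colon\Gamma\to P$ be a surjection with last upper jump $u$. Choose a central element $z$ of order $p$ in the last ramification group, and let $r$ be its number of $p$-cycles. If
\[
u>\max\Bigl(8,\ \frac{2d-2}{r(p-1)}+1\Bigr),
\]
then $(A_d,P)$ is realized by a cover with the same ramification filtration as $\lambda$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm_A}, there is a polynomial $f$ of degree $h<u$, prime to $p$, such that $z^{\chi_f}$ extends to a surjection $\Pi\to A_d$. Pull back $\mathcal L_\lambda$ by $(x,a)\mapsto ax$, and twist the result by the central character $z^{\chi_f}$. The fibre of this family at $a=0$ has local homomorphism $z^{\chi_f}$. By Lemma \ref{lem_open}, some fibre with $a\ne0$ also extends to a surjection onto $A_d$. After rescaling $x$, its local homomorphism is $\lambda'=\lambda\cdot z^{\chi}$, where $\chi$ has conductor $h$.

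For $v>h$ the maps $\lambda$ and $\lambda'$ agree on the ramification group $\Gamma^v$. For $v\le h$, both $\lambda(\Gamma^v)$ and $\lambda'(\Gamma^v)$ contain $z$, and they agree modulo $\langle z\rangle$. So the two filtrations coincide.
\end{proof}

\section{Conductors for products of Alternating groups}\label{sec_prod}
Each additional unit of conductor provides a disc on which covers with the same local extension can be made to differ.

\begin{proposition}\label{prop_prod}
In the notation of Theorem \ref{thm_B}, assume that $h$ is a conductor of every $(A_{d_i},\tau_i)$. If $\ell\ge0$ satisfies $4^\ell\ge\nu$ and $p\nmid h+\ell$, then $h+\ell$ is a conductor of $(G,\tau)$.
\end{proposition}

\begin{proof}
Identify isomorphic pairs $(A_{d_i},\tau_i)$ with each other. By Corollary \ref{cor_generic}(1), there are a single polynomial $f$ of degree $h$ and surjections $\rho_{0,i}\colon\Pi\to A_{d_i}$ with local homomorphisms $\tau_i^{\chi_f}$. We use the same surjection for equal pairs.

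Notation \ref{not_links} provides at least four homomorphisms $\Pi\to A_{d_i}$ with local homomorphism $\tau_i^{\chi_{x^2}}$. One comes from the empty collection. Three more come from $\Lambda(1,2;a)$ with $a=0,1,2$ if $r_i\ge2$, and from attaching one of three fixed points if $r_i=1$. As $4^\ell\ge\nu$, we can choose sequences $(\rho_{1,i},\dots,\rho_{\ell,i})$ of these homomorphisms that are different for any two indices with equal pairs.

Put $\rho_j=(\rho_{j,i})_i\colon\Pi\to G$, and let $H$ be generated by the images of $\rho_0,\dots,\rho_\ell$. Then $H$ surjects onto each factor. Suppose that two of its projections differ by an isomorphism. This isomorphism matches the two components of $\tau\in H$, so the two pairs are equal. It is then the identity, because it is compatible with $\rho_0$. This contradicts the choice of the sequences. Hence $H=G$. If $\ell=0$, then $\rho_0$ is the required cover. Otherwise apply Lemma \ref{lem_morse}, Lemma \ref{lem_insert} and (P3).
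\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
A conductor of $(G,\tau)$ is a conductor of each factor, so it is at least $\eta$. Let $h_0$ be the least integer prime to $p$ with $h_0\ge7$ and $h_0>\eta$. Then $h_0\le\max(8,\eta+2)$, and $h_0$ is a conductor of each factor by Theorem \ref{thm_A}. In both cases of the theorem, Proposition \ref{prop_prod} applies to $h_0$ with $\ell=h-h_0$.
\end{proof}

\section{Arbitrary $p$-subgroups and infinite products}\label{sec_general}

\begin{notation}
Fix a finite $p$-group $P\neq1$. Let $G$ be a product of Alternating groups of degree at least $5$, and let $\iota\colon P\to G$ be a homomorphism whose components are all non-trivial. Two factors \emph{have the same kind} if some isomorphism between them is compatible with $\iota$. We identify all the factors of one kind with $\Alt(\Omega)$, for a single $P$-set $\Omega$. Write $d=|\Omega|$, and let $m$ be the number of points of $\Omega$ that are not fixed by $P$. For a positive integer $n$, consider the condition
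\begin{equation}\tag{$*_n$}
\text{for each kind, } d\le nm\text{ and there are at most }d^{nm}\text{ factors of that kind.}
\end{equation}
\end{notation}

\begin{lemma}\label{lem_necessary}
Let $G$ be finite.
\begin{enumerate}
\item If $n$ conjugates of $\iota(P)$ generate $G$, then $(*_n)$ holds.
\item If $(G,\iota(P))$ is realized with last upper jump $u$, then $(*_n)$ holds for every $n\ge2u+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The supports of the $n$ conjugates cover $\Omega$, so $d\le nm$. The homomorphism $P\to\Sym(\Omega)$ has at most $d^m$ conjugates. Each factor of the given kind yields an $n$-tuple of them. Different factors yield different tuples, since otherwise the two projections would agree on $G$.

(2) The factors of one kind give pairwise non-isomorphic connected covers of degree $d$ which are isomorphic over $k((x^{-1}))$. Let $\delta$ be the degree of their different. It is the Artin conductor of the permutation representation on $\Omega$, so $\delta\le(u+1)m$. The Riemann--Hurwitz formula gives $\delta\ge2d-2\ge d$, and hence $d\le nm$.

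To count these covers we deform them to tame ones. Fix $\varrho>1$. By (P2), over $|x|\ge\varrho$ they all consist of the same discs, mapped by power series $x^{-1}=\psi(w)$. Replace each $\psi$ by $\psi+\epsilon_2w^2+\epsilon_1w$, with small $\epsilon_1,\epsilon_2\in F$. Choose first $\epsilon_2$ so that $\psi''+2\epsilon_2\ne0$. Then choose $\epsilon_1$ outside a finite set, so that the new derivative has only simple zeros in the disc. The number of these zeros is $\ord_w\psi'$.

By (P1) the cover of $|x|=\varrho$ has not changed. So we can glue the new discs to each of our covers over $|x|\le\varrho$. The resulting covers of $\PP^1_F$ are still pairwise non-isomorphic, by (P2). Each has exactly $\delta$ ramification points, all of index $2$. They have the same branch points, with the same number of ramification points over each.

The tame fundamental group of the complement of the branch points is topologically generated by one inertia generator for each branch point (\cite[XIII, Corollaire 2.12]{SGA1}). So each cover is determined by a list of $\delta$ transpositions. There are at most $\binom d2^{\delta}\le d^{(2u+2)m}$ such lists.
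\end{proof}

\begin{proposition}\label{prop_uniform}
There are a surjection $\lambda\colon\Gamma\to P$ and constants $C_1,C_2$, independent of $G$ and $\iota$, with the following property. Let $G$ be finite and satisfy $(*_n)$, and let $N\ge C_1n$ be prime to $p$. Let $\mathcal M_N$ be the pullback of $\mathcal L_\lambda$ by $x\mapsto(x^N-1)/t$. Then there is a connected \'etale $G$-cover of $\A^1_F$ that is induced from $\mathcal M_N$ near $\infty$. Moreover, $G$ is generated by $C_2N$ conjugates of $\iota(P)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the choice of $\lambda$.} Call a $P$-set $B$ \emph{small} if the action is non-trivial and $|B|\le3|P|$. For such a set, choose an element $z$ of order $p$ in the image of $P$. The pair $(\Alt(B),\langle z\rangle)$ is realizable. For $|B|\ge p+3$ this follows from Theorem \ref{thm_A}. Otherwise $\langle z\rangle$ is a Sylow subgroup whose conjugates generate $\Alt(B)$, and it follows from Raynaud's theorem.

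Lift each of these local homomorphisms to $P$. Up to isomorphism there are finitely many small sets. So Corollary \ref{cor_generic}(2) gives a surjection $\lambda\colon\Gamma\to P$ and surjections $\rho_B\colon\Pi\to\Alt(B)$ under which $\Gamma$ acts through $\lambda$. The $\rho_B$ and the extension of $\lambda$ to $\Pi$ together define a finite quotient of $\Pi$ with inertia group $P$. Let $C_2$ be the number of conjugates of $P$ needed to generate this quotient.

A \emph{pattern} on $\Omega$ is a collection of disjoint small $P$-stable subsets. It defines a homomorphism $\Pi\to\Alt(\Omega)$, acting by $\rho_B$ on each member $B$ and through $P$ on the remaining points.

\emph{Step 2: generating one factor.} Let $O_1,\dots,O_q$ be the non-trivial $P$-orbits in $\Omega$, so that $q\ge m/|P|$. Take the two patterns
\[
\{O_1\cup O_2,\ O_3\cup O_4,\dots\}\qquad\text{and}\qquad\{O_2\cup O_3,\ O_4\cup O_5,\dots\}.
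\]
Take at most $\lceil d/q\rceil\le n|P|$ further patterns, with members of the form $O_j\cup\{\omega\}$, which between them use every fixed point $\omega$. Finally take a pattern with a single member $B_0\supset O_1$, where $5\le|B_0|\le3|P|$.

The image for the last pattern is a subdirect product of the simple group $\Alt(B_0)$ and a $p$-group, so it contains $\Alt(B_0)$. The images for all these patterns generate a transitive group. By Lemma \ref{lem_perm}(3) with $\Delta=O_1$, this group is $\Alt(\Omega)$.

\emph{Step 3: counting patterns.} We claim that patterns define at least $d^{m/C_3}$ different homomorphisms, for an integer $C_3$ depending only on $P$. There are always at least two, given by the empty pattern and by $\{B_0\}$. So we may assume that $d\ge36|P|^2$.

Let $v\ge d/|P|$ be the number of all $P$-orbits, and put $j=\min(q,\lfloor v/2\rfloor)\ge q/3$. Fix $j$ non-trivial orbits, and join them to distinct partners among the other $v-j$ orbits. Different choices give actions with different orbits. The number of choices is
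\[
(v-j)(v-j-1)\cdots(v-2j+1)\ \ge\ \Bigl(\frac{v-j}{3}\Bigr)^{j}\ \ge\ \Bigl(\frac{d}{6|P|}\Bigr)^{j}\ \ge\ d^{\,m/(6|P|)} .
\]

\emph{Step 4: the product.} Put $C_1=|P|+3+C_3$. To each factor assign a sequence of $N$ patterns. The sequence begins with the patterns of Step 2, chosen once for each kind, and at least $C_3n$ places remain. By Step 3 and $(*_n)$, we can fill them so that different factors of the same kind receive different sequences of homomorphisms.

We obtain $\rho_1,\dots,\rho_N\colon\Pi\to G$, all with local homomorphism $\iota\lambda$. The group generated by their images surjects onto every factor. An isomorphism between two of its projections is compatible with $\iota$, so the two factors have the same kind. By Step 2 the isomorphism is the identity, which contradicts our choice. Thus the images generate $G$. Each image is generated by $C_2$ conjugates of $\iota(P)$, and this gives the last assertion.

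For $1<\varrho<|t|^{-1}$, the preimage of $|x|\le\varrho$ under $x\mapsto(x^N-1)/t$ consists of $N$ disjoint discs, around the $N$-th roots of unity. On each of them the map differs from an affine map by at most $|t|\varrho^2$. The cover $\mathcal L_\lambda$ is a tower of Artin--Schreier covers over $k$, so for $\varrho$ close to $1$ it splits over every subdisc of $|x|\le\varrho$ of radius $|t|^{1/2}$. The two maps are therefore close enough for (P1) to apply. Hence these $N$ discs have type $\lambda$ for $\mathcal M_N$, and Lemma \ref{lem_insert} provides the cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
We may choose $\lambda$ and the $\rho_B$ over $\overline{\F}_p$, so that the constants depend only on $P$. Let $u_0$ be the last upper jump of $\lambda$. The map $x\mapsto(x^N-1)/t$ is tame of degree $N$ at $\infty$. So $\mathcal M_N$ has inertia group $P$ and last upper jump $Nu_0$.

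By Lemma \ref{lem_necessary}(1), condition $(*_n)$ holds. Proposition \ref{prop_uniform}, with $N\le C_1n+1$, and (P3) give a cover over $k$ with last jump at most $(C_1n+1)u_0$.

Conversely, let $u$ be the last jump of any cover realizing $(G,P)$. Then $u\ge1$. By Lemma \ref{lem_necessary}(2) and Proposition \ref{prop_uniform}, we have $n\le C_2(C_1\lceil2u+2\rceil+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_D}]
Either condition implies that $P$ projects non-trivially to every factor.

Suppose that $(G,P)$ is realizable. Since $P$ is finite, the local extension has a last jump $u$. Applying Lemma \ref{lem_necessary}(2) to the finite subproducts shows that $(*_n)$ holds with $n=\lceil 2u+2\rceil$. By Proposition \ref{prop_uniform}, all finite subproducts are generated by a bounded number of conjugates of the image of $P$. By compactness, the same number of conjugates generate $G$ topologically.

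Conversely, suppose that $n$ conjugates of $P$ generate $G$ topologically. Then $(*_n)$ holds by Lemma \ref{lem_necessary}(1). In particular, there are only finitely many factors of each kind. Apply Proposition \ref{prop_uniform}, with base field $\overline{\F}_p$ and one fixed $N$, to the product of the factors of each kind. We obtain a homomorphism $\pi_1(\A^1_F)\to G$ whose local homomorphism is that of $\mathcal M_N$. Factors of different kinds have different kernels, because the local homomorphism maps onto $P$. So the homomorphism is surjective on every finite subproduct, and hence on $G$.

It factors through the Galois group, over $F(x)$, of the maximal unramified extension of the function field of $\mathcal M_N$. The smooth completion of $\mathcal M_N$ is defined over $k_1=\overline{\F_p(t)}$. The fundamental group of a proper curve does not change under an extension of algebraically closed fields (\cite[X, Corollaire 1.8]{SGA1}). So this Galois group, with its inertia subgroup, is the same over every algebraically closed field containing $k_1$. Since $k\ne\overline{\F}_p$, the field $k_1$ embeds in $k$.
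\end{proof}

\end{document}
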